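\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{One Cell per Key: A Short Proof for Dynamic Dictionaries\\ with Subconstant Wasted Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic dictionary stores up to $n$ key-value pairs, and its redundancy is the number of bits it uses beyond the information-theoretic minimum. Li, Liang, Yu and Zhou showed that any redundancy $R$ between $n/\polylog n$ and $n$ can be achieved with $O(\log^* n+\log(n/R))$ expected update time and constant expected query time. Their proof uses two different data structures, depending on $R$.

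We give a short, self-contained proof with a single data structure. Its main step encodes a small set of $k$ keys, with almost no loss, as a header of fixed size and exactly $k$ cells of fixed size. After this step, nothing changes length except by whole cells.
\end{abstract}

\section{Introduction}

A dynamic dictionary holds at most $n$ key-value pairs, with distinct keys from $[U]=\{0,\dots,U-1\}$ and values from $[V]$. Pairs may be inserted and deleted, and a query asks whether a given key is present and, if so, for its value. A dictionary that occupies
\[
  \log\binom Un+n\log V+R
\]
bits has \emph{redundancy} $R$, or $R/n$ \emph{wasted bits per key}.

Following earlier work on succinct hash tables~\cite{RR03,ANS10}, Bender, Farach-Colton, Kuszmaul, Kuszmaul and Liu~\cite{BFK22} reached redundancy $O(n)$ with update time $O(\log^* n)$. Li, Liang, Yu and Zhou proved that redundancy $R\le n$ requires time $\Omega(\log^* n+\log(n/R))$ for $U=n^{1+\Theta(1)}$~\cite{LLYZ23b}. They then matched this bound for $R\ge n/\polylog n$~\cite{LLYZ24}. This paper gives a simpler proof of their upper bound.

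Both constructions of~\cite{LLYZ24} assume $U=n^{1+\alpha}$ for a constant $\alpha>0$ (see the openings of Sections~4 and~5 there), and the overview of that paper takes $V$ polynomial in $n$. We need only the weaker assumptions\footnote{The second one serves only to make $\polylog n$ words of seeds and scratch space negligible. Universes smaller than the first one allows are treated neither here nor in~\cite{LLYZ24}.}
\begin{equation}\label{eq:range}
  U\ge n\cdot 2^{(\log\log n)^3}
  \qquad\text{and}\qquad
  \log UV\le\sqrt n .
\end{equation}
As usual, $n$ is sufficiently large and the operations do not depend on the dictionary's random bits.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{LLYZ24}}]\label{thm:main}
Fix an integer $c\ge1$, and let $n/\log^c n\le R\le n$. In the word RAM with word size $w=\Omega(\log UV)$, there is a dictionary with redundancy $R$ whose insertions and deletions take $O(\log^* n+\log(n/R))$ expected time and whose queries take $O(1)$ expected time.
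\end{theorem}

The time bounds hold for each operation, without amortization. The space bound holds with certainty, and it includes all lookup tables, random bits and scratch space. The dictionary is never rehashed, and the only data structure used as a black box is hashing with chaining. We do not address the second theorem of~\cite{LLYZ24}, on history independence.

The new ingredient is the leaf encoding of Lemma~\ref{lem:leaf}. It applies a familiar idea, weighting objects of size $k$ by a $k$-th power as in Poissonization, to make the length of an encoding exactly linear in the number of keys. The other ingredients are known, and we prove them in the forms we need:
\begin{itemize}
\item Adapters were introduced in~\cite{LLYZ23a}. A constant-depth tree of adapters, and lookup tables that skip $O(\log^* n)$ levels, both appear in~\cite{LLYZ24}.
\item Lemma~\ref{lem:memoryless} is the random-permutation algorithm of Berger, Kuszmaul, Polak, Tidor and Wein~\cite[Section 2.1]{BKP22}.
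\item The layout in Lemma~\ref{lem:paged}, applied recursively, was used by Domingues~\cite{Dom26} for rank/select dictionaries with linear redundancy. The hierarchy of logarithmically shrinking buckets goes back to~\cite{BFK22}.
\item Lemma~\ref{lem:array} is a fixed-size form of P\u{a}tra\c{s}cu's spillover technique~\cite{Pat08}.
\item Our hash permutation is the standard one from~\cite{LR88,KNR09}. Such permutations were applied to succinct dictionaries in~\cite{ANS10}.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:overview} explains the idea. Section~\ref{sec:tools} proves three storage lemmas, and Section~\ref{sec:dict} builds and analyzes the dictionary. Appendix~\ref{app:hash} constructs the hash permutation.

\section{Overview}\label{sec:overview}

We first recall the proof of~\cite{LLYZ24}. For $R\ge n/\log^{0.1}n$, it hashes recursively and keeps the buckets exactly full. Surplus keys go to ancestors, where they are held in the hash tables of~\cite{BFK22} and tracked by waiting lists, and unbalanced subtrees are rehashed. For smaller $R$, it builds a different tree, in which a node with $k$ keys from a universe of size $u$ takes about $\log\binom uk$ bits. Such an encoding has some whole words, a partial word and a fraction of a bit. All three change with $k$, and each needs its own mechanism.

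\subsection{One Cell per Key}
Ignore values for now, and suppose that $W=U/n$ is an integer. Cut the universe into $n/b$ intervals of length $u=bW$, called \emph{leaves}. Give a leaf with $k$ keys exactly $k$ cells over the alphabet $[W]$, and put what does not fit into a \emph{header}. The sets of size $k$ need $\lceil\binom uk/W^k\rceil$ different headers. Up to rounding, all sizes together need
\[
  \sum_{k}\binom uk W^{-k}=(1+1/W)^{u}\le e^b
\]
headers. So one header of $b\log e$ bits serves every $k$, and it also determines $k$. The total over all leaves is $n\log W+n\log e$ bits, which is $\log\binom Un$ up to lower-order terms.

Rounding adds one header for each permitted $k$, out of about $e^b$. To waste only $O(1/r)$ bits per key it is therefore enough to take $b=\Theta(\log r)$. Such a leaf is small enough to be rewritten from scratch at every update.

\subsection{Joining the Leaves}
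We merge the cell arrays of the leaves along a tree, leaving no empty cells. Up to subtrees with $r^{O(1)}$ keys, the position of a cell is computed from the numbers of keys in subtrees, which the headers already determine. These $O(1)$ levels cost $O(\log r)$ time per update. Higher up we can afford pointers, and $O(\log^* n)$ further levels cost $O(1)$ time each.

Overflow is easy to handle. A node with more than four times its expected number of keys is dense enough that a plain sorted list of them fits in one cell per key. Such a list is slow, but an operation rarely meets one.

\section{Adapters and Weighted Arrays}\label{sec:tools}

\paragraph{Parameters.}
Let $C$ be a large constant, and let $B$ be the least power of two with $B^{2c}\ge Cn/R$. Put
\[
  r=B^{2c},\qquad b=6\log r,\qquad M=br^4,\qquad K=4M,\qquad d=\log^2 r .
\]
Then $r=\Theta(n/R)$ and $B=O(\sqrt{\log n})$. Since $r\ge C$, we also have $K<r^5$ and $2^d\ge r^6$. We will obtain redundancy $O(n/r)$ with a hidden constant independent of $C$, which is at most $R$ when $C$ is large enough.

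A lookup table is \emph{small} if its index has $o(\log n)$ bits and its entries have $\polylog n$ bits. For example, an index of $O(B\log r+\log^2r)$ bits qualifies. We use $O(1)$ small tables, shared by the whole dictionary, and they occupy $n^{o(1)}$ bits.

\subsection{Two Adapters}

A \emph{tape} is an array of equal-size cells. A \emph{push} appends a cell and a \emph{pop} removes the last one. An \emph{adapter} stores several child tapes on one parent tape, whose length is exactly the sum of their lengths, and translates child addresses into parent addresses. It implements a push on a child by a push on the parent followed by swaps of parent cells, and a pop by swaps followed by a pop. Expectations below are over the adapter's own random bits, for any fixed sequence of requests.

\begin{lemma}[Memoryless adapter]\label{lem:memoryless}
For $B$ tapes of total length at most $K$, there is an adapter that stores nothing but shared small tables. Given the vector of child lengths, it translates an address in $O(1)$ time. A push or pop takes $O(\log r)$ swaps and time in expectation.
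\end{lemma}

\begin{proof}
For child lengths $k_0,\dots,k_{B-1}$, the child cells form the set $T=\{(i,j):j<k_i\}\subseteq[B]\times[K]$. For each parent position, fix an independent uniformly random order of $[B]\times[K]$. Go through the positions $0,\dots,|T|-1$, and give each the unplaced element of $T$ that comes first in its order.

Run this procedure side by side on $T$ and on $T$ with one element added. Before each position, the two sets of unplaced elements have the form $Y$ and $Y\cup\{y\}$. Indeed, both runs take the same element unless $y$ comes first in $Y\cup\{y\}$, and in that case the sets become $Y$ minus one element and $Y$. As $Y$ and $y$ depend only on earlier orders, the runs disagree at this position with probability $1/(|Y|+1)$. So in expectation the two arrangements differ in at most $1+\frac12+\dots+\frac1K=O(\log r)$ positions, and that many swaps turn one into the other. Small tables hold the translations and the lists of swaps for every vector of lengths.
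\end{proof}

\begin{lemma}[Paged adapter]\label{lem:paged}
Let $1\le g,t\le L$. For $g$ tapes of total length at most $L$, there is an adapter that keeps a record of $O((L/t+gt)\log L)$ bits, which includes the child lengths. It translates an address in $O(1)$ expected time. A push or pop takes $O(1)$ swaps and time in expectation.
\end{lemma}

\begin{proof}
Choose $\rho\in[t]$ uniformly at random. A child of length $k$ begins with $\max\{0,\lfloor(k-\rho)/t\rfloor\}$ \emph{pages} of $t$ consecutive cells. Its remaining cells, fewer than $2t$, are \emph{loose}. The parent tape holds all pages in any order, followed by all loose cells in any order. There are at most $L/t+2gt$ pages and loose cells. The record contains $\rho$, the child lengths, the number of pages, and two chained hash tables with universal hash functions. These map the child address of each page or loose cell to its parent address, and back.

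A push appends a loose cell. If the child gains a page, we swap the $t$ cells of that page into the $t$ positions after the parent's last page. If a pop makes the child lose a page, we exchange that page with the parent's last page and declare its cells loose. In either case the cell to be popped is now loose, and we swap it to the end of the parent.

A given request changes the number of pages for at most one value of $\rho$. So it costs $O(t)$ with probability at most $1/t$, and $O(1)$ otherwise.
\end{proof}

\subsection{Weighted Arrays}

The next lemma will store the headers and supply the length vectors that Lemma~\ref{lem:memoryless} needs.

\begin{lemma}\label{lem:array}
Let $r^6\le A\le r^{O(1)}$, and give each symbol in $[A]$ a nonnegative integer weight. Place $r^4$ symbols of total weight at most $K$ on the leaves of a complete $B$-ary tree of height $8c$. They can be stored in $r^4(\log A+O(1/r))$ bits so that each of the following takes $O(1)$ time: reading a symbol, replacing a symbol, and obtaining the vector of total weights of the $B$ subtrees below a node.
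\end{lemma}

\begin{proof}
We give each node of height $i$ a \emph{label} in $[A_i]$, where $A\le A_i\le3A$, that determines the weight of its subtree. The label of a leaf is its symbol, and $A_0=A$.

For height $i+1$, choose the integer $f_i\ge0$ with $A\le A_i^B/2^{f_i}<2A$. Sort the possible tuples of child labels into $K+1$ classes by total weight. Cut each class into blocks of $2^{f_i}$ tuples, of which the last may be short. The number of blocks is at most
\[
  A_{i+1}:=\lfloor A_i^B/2^{f_i}\rfloor+K+1\in[A,3A].
\]
The label of a node is the block that contains its children's tuple. The node stores only the position of the tuple in that block, in $f_i$ bits, and the root also stores its label. Since $(K+1)/A\le1/r$,
\[
  f_i+\log A_{i+1}\le B\log A_i+2/r .
\]
Summed over the fewer than $r^4$ internal nodes, these inequalities telescope and bound the space by $r^4(\log A+2/r)+1$ bits.

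Small tables convert a tuple into its block, its position and its weight vector, and convert a block and position back into the tuple. So we read by decoding down a path, and replace a symbol by then encoding back up.
\end{proof}

\section{Dictionary via Fixed-Size Headers}\label{sec:dict}

\subsection{Hashing and Tree Parameters}

Let $s=\lceil\sqrt U\,\rceil$. The following standard fact is proved in Appendix~\ref{app:hash}.

\begin{lemma}\label{lem:perm}
There is a random permutation $\pi$ of $[s^2]$, stored in $O(\log U)$ bits and evaluated in $O(1)$ time, such that the images of any seven distinct points are within total variation distance $n^{-6}$ of their images under a uniformly random permutation.
\end{lemma}

Put $Q=\lceil s^2/(n2^d)\rceil$. The \emph{ID} of a key $x$ is $\lfloor\pi(x)/Q\rfloor\in[n2^d]$, and its \emph{payload} consists of $\pi(x)\bmod Q$ and its value. Different keys may share an ID, but the ID and payload together identify the pair. By~\eqref{eq:range} we have $U\ge rn2^d$, and hence
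\begin{equation}\label{eq:Q}
  n2^dQ\le2s^2\qquad\text{and}\qquad n2^dQ=(1+O(1/r))\,U .
\end{equation}

\paragraph{The tree.}
A node of \emph{size} $\mu$ owns an interval of $\mu2^d$ IDs, which its children split evenly. Let $\mu_0=n$, and let $\mu_{j+1}$ be the least number of the form $2^iM$, $i\ge0$, that is at least $\log^4\mu_j$. Stop upon reaching $M$. As $M$ is large, the sequence decreases strictly, and
\begin{equation}\label{eq:shrink}
  \mu_{j+1}=M\qquad\text{or}\qquad\mu_{j+1}<2\log^4\mu_j .
\end{equation}
So the sequence has $O(\log^* n)$ terms, and $\mu_1\le\polylog n$.

The root has size $N=\mu_1\lceil n/\mu_1\rceil\le n+\polylog n$, and the levels below it have sizes $\mu_1,\mu_2,\dots,M$. Nodes of size greater than $M$ are \emph{upper nodes}, and nodes of size $M$ are \emph{buckets}. Each bucket is the root of a complete $B$-ary tree of height $8c$, which has $r^4$ \emph{leaves} of size $b$.

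The \emph{load} of a node is the number of stored keys whose IDs it owns. An upper node, bucket or leaf is \emph{heavy} if its load exceeds four times its size. All other nodes are \emph{light}; in particular, the root is always light. A node is \emph{active} if none of its proper ancestors is heavy.

\subsection{Storage Structure}

A cell consists of a $d$-bit field and a payload. We maintain one invariant:
\begin{center}
\emph{An active node of load $k$ has a tape of exactly $k$ cells.}
\end{center}
A light internal node stores the tapes of its children through an adapter. A heavy node or a leaf sorts its keys by ID and puts the $j$-th payload in the $j$-th cell. It then uses the $d$-bit fields, read as one string of $kd$ bits, to encode the IDs.

\paragraph{Heavy nodes.}
Cut the interval of a heavy node of size $\mu$ into $4\mu$ segments of $2^{d-2}$ IDs. Go through the segments in order. For each key in the segment write a $1$ and its $(d-2)$-bit offset, and end the segment with a $0$. This takes $k(d-1)+4\mu<kd$ bits. The list can be searched, or updated in place by shifting, with $O(k)$ cell accesses.

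\paragraph{Leaves.}
Cut the interval of a leaf into $br$ \emph{bins} of $2^d/r$ IDs.

\begin{lemma}[Leaf encoding]\label{lem:leaf}
There is an integer $A\ge r^6$ with $\log A=(1+O(1/r))\,b\log e$ such that a leaf of load $k\le K$ can be encoded by its $k$ cells and a header in $[A]$ that determines $k$. A light leaf can be encoded or decoded in $O(b)$ steps, and searched for a key in $O(1+m)$ steps if that key's bin holds $m$ keys. Here a cell access counts as one step.
\end{lemma}

\begin{proof}
A heavy leaf uses the list above, with header $k$. In a light leaf, the bins of the keys form a multiset of size $k\le4b$. Number these multisets, and let $\tau<\binom{br+k-1}{k}$ be the number of ours. The header is $(k,\lfloor\tau/r^k\rfloor)$. The bit string lists the offsets of the keys within their bins, followed by $\tau\bmod r^k$. Its length is exactly
\[
  k(d-\log r)+k\log r=kd .
\]
By the negative binomial series, the number of possible headers is at most
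\[
  K+1+\sum_{k\ge0}\binom{br+k-1}{k}r^{-k}=K+1+(1-1/r)^{-br}.
\]
Let $A$ be this number, rounded up. The last term equals $e^{(1+O(1/r))b}$ and is at least $e^b\ge r^6$, while $K<r^5$. This gives both bounds on $A$.

The number $\tau\bmod r^k$ has at most $4b\log r=24d$ bits, so the header and the last $24$ cells reveal $\tau$. A sorted list of at most $4b$ bins has $O(\log^2r)$ bits. Hence small tables convert between this list and $(k,\tau)$, and report the range of ranks of the keys in a given bin. The offset and payload of a key of given rank take $O(1)$ cell accesses.
\end{proof}

\paragraph{Light internal nodes.}
An active light bucket has load at most $K$. It stores the headers of its leaves by Lemma~\ref{lem:array}, where the weight of a header is the load it determines. Every internal node of the bucket's subtree can then obtain the loads of its children, and it uses a memoryless adapter.

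An active light upper node of size $\mu$, with children of size $\mu'$, uses a paged adapter with $L=4\mu$, $g=\mu/\mu'$ and $t=\lceil\sqrt{\mu'}\,\rceil$. Since $\mu'=\Omega(\log^4\mu)$, the number of bits in its record is
\begin{equation}\label{eq:record}
  O\bigl(\mu\log\mu/\sqrt{\mu'}\,\bigr)=O\bigl(\mu/(\mu')^{1/4}\bigr).
\end{equation}
Every header array and every record has a fixed place in memory, whether or not it is in use. All random bits are drawn once, at initialization.

\paragraph{The root tape.}
Only the root's tape exists physically, as a prefix of an array of $n$ cells. A cell is an integer below $\Sigma=2^dQV\ge r^6$. Choose $j$ with $r^6\le\Sigma/2^j<2r^6$, and store the low $j$ bits of each cell directly. What remains of a cell is a symbol in $[\lceil\Sigma/2^j\rceil]$. Store these symbols in groups of $r^4$ by Lemma~\ref{lem:array}, with all weights zero. This takes $n\log\Sigma+O(n/r)$ bits and allows constant-time access. (The arrays of~\cite{DPT10} would also do.)

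\paragraph{Redundancy analysis.}
The memory has four parts, each of fixed size.
\begin{itemize}
\item The root tape takes $n\log(UV/n)+O(n/r)$ bits, by~\eqref{eq:Q}.
\item The header arrays take $(N/b)(\log A+O(1/r))=n\log e+O(n/r)$ bits.
\item The records take $O\bigl(N\sum_{i\ge0}(2^iM)^{-1/4}\bigr)=O(n/r)$ bits, by~\eqref{eq:record}.
\item The small tables, $\pi$, and scratch space of $\polylog n\cdot\log UV$ bits take $o(n/r)$ bits, by~\eqref{eq:range}.
\end{itemize}
On the other hand, Stirling's formula and $U\ge rn$ give
\[
  \log\binom Un\ge n\log(U-n)-\log n!=n\log(U/n)+n\log e-O(n/r).
\]
So the redundancy is $O(n/r)$, for every key set and every choice of the random bits.

\subsection{Constant-Time Access}

The \emph{path} of a key consists of the nodes that own its ID.

\begin{claim}\label{clm:access}
In $O(1)$ expected time we can find the lowest active node on a given path, together with its load, and we can access any cell of the tape of any active node.
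\end{claim}

\begin{proof}
The first task walks down the tree reading loads. The second walks up, translating an address through the adapters of the node's proper ancestors. Each level takes $O(1)$ expected time, and a bucket has $O(1)$ levels. This suffices unless there are upper nodes at depth $2$.

If there are, then $\mu_2=O((\log\log n)^4)$ by~\eqref{eq:shrink}. By~\eqref{eq:record}, the records of all upper nodes in the subtree of a depth-$2$ node take $O(\mu_2)=o(\log n)$ bits together. We store them consecutively. One lookup in a small table, indexed by these records and the local request, then performs the part of either walk that uses them.
\end{proof}

\subsection{Query, Insertion, and Deletion}

\paragraph{Queries.}
To query $x$, find the lowest active node on its path. This node is heavy or is a leaf, and we search it as described above.

\paragraph{Updates.}
After a query, we may assume that the update really adds or removes $x$. Let $v$ be the highest node on the path of $x$ that is heavy before or after the update, or the leaf if there is no such node. The proper ancestors of $v$ are light throughout.

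An insertion pushes a cell on the root tape. The adapters above $v$, from the top down, perform their swaps and so pass the new cell to the end of $v$'s tape. Then we rewrite $v$. A deletion first rewrites $v$ into all but its last cell, and the adapters pass the pop upward. In both cases, the adapters above a tape are consistent whenever we touch it, so Claim~\ref{clm:access} applies to every access. If $v$ is a leaf, we keep the $O(1)$ load vectors on its path within the bucket in scratch space, adjust them as we go, and store the new header last.

Let $v$ have size $\mu$ and load $k$. There are three cases for rewriting it.
\begin{enumerate}
\item If $v$ is light before and after, it is a leaf. Decode and re-encode it in $O(b)$ steps.
\item If $v$ is heavy before and after, edit its list in place in $O(k)$ steps.
\item Otherwise $k\in\{4\mu,4\mu+1\}$, which is at most $\polylog n$ because $v$ is not the root. Decode all of $v$'s keys into scratch space, and build its new representation there. If $v$ becomes light, this means building the tapes, headers and records of its active subtree from the bottom up. Each level takes $O(\mu)$ expected steps, so $O(k^2)$ steps suffice.
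\end{enumerate}

\paragraph{Running time.}
Fix an operation on a key $x$, and let $S$ be the set of stored keys other than $x$. Let $X_\mu$ count the keys of $S$ in the node of size $\mu$ on the path of $x$. If that node is heavy before or after the operation, then $X_\mu\ge4\mu$, and searching or rewriting it takes $O(X_\mu^2)$ steps.

\begin{claim}\label{clm:tail}
$\E\bigl[X_\mu^2\cdot\mathbf 1[X_\mu\ge4\mu]\bigr]=O(1/\mu)$.
\end{claim}

\begin{proof}
Write $X=X_\mu$, and suppose first that $\pi$ is uniformly random. Given $\pi(x)$, the variable $X$ is hypergeometric. Its mean $\bar X$ is a function of $\pi(x)$, and $\bar X\le n\mu2^dQ/s^2\le2\mu$ by~\eqref{eq:Q}. The expectation of a convex function of a sample sum is no larger without replacement than with replacement~\cite[Theorem 4]{Hoe63}. So $\E[(X-\bar X)^6]=O(\mu^3)$, as for a binomial variable.

Now write $X-\bar X$ as a sum of $|S|$ centered indicators. Its sixth power expands into at most $n^6$ terms in $[-1,1]$, each depending on the images of $x$ and at most six other keys. Passing to the permutation of Lemma~\ref{lem:perm} therefore changes $\E[(X-\bar X)^6]$ by at most $2$. Finally, $X\ge4\mu$ implies $X-\bar X\ge X/2$, and hence $X^2\le(X-\bar X)^6/(4\mu^4)$.
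\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already bounded the space. All loads are determined by the operations and $\pi$, so they are independent of the adapters' random bits. The cells accessed do not depend on the hash functions inside the paged adapters, so each access costs $O(1)$ in expectation even conditioned on all other randomness. It remains to count steps.

Node sizes at least double from each level to the one above. By Claim~\ref{clm:tail}, heavy nodes thus contribute $\sum_\mu O(1/\mu)=O(1)$ expected steps to any operation. By Lemma~\ref{lem:perm} and~\eqref{eq:Q}, the expected number of keys of $S$ in the bin of $x$ is at most $2/r+n^{-5}$. So a query takes $O(1)$ expected time.

An update also spends $O(1)$ expected steps in each of $O(\log^* n)$ paged adapters, $O(\log r)$ in each of $O(1)$ memoryless adapters, and $O(b)=O(\log r)$ at the leaf. The total is $O(\log^* n+\log(n/R))$.
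\end{proof}

\appendix

\section{The Hash Permutation}\label{app:hash}

We use the Feistel construction of~\cite{LR88} and reduce its error by composition, as in~\cite{KNR09}.

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
Take a random polynomial of degree at most $6$ modulo a prime in $[s^2,2s^2]$, and reduce its values modulo $s$. This gives a function $\Z_s\to\Z_s$ whose values at any seven distinct points are independent and within distance $1/s$ of uniform. Identify $[s^2]$ with the pairs $(y,z)\in\Z_s^2$. A \emph{pass} uses three independent such functions to apply the bijections
\[
  y\gets y+f_1(z),\qquad z\gets z+f_2(y),\qquad y\gets y+f_3(z).
\]

Follow seven distinct pairs through a pass. Up to an error of $O(1/s)$, we may treat the $f_i$ as truly random. After the first step, two pairs with equal $z$ still have different $y$, and two pairs with different $z$ have equal $y$ with probability $1/s$. So all the $y$'s are distinct with probability $1-O(1/s)$. If they are, the second step makes the $z$'s independent and uniform, and hence distinct with probability $1-O(1/s)$. Given distinct $z$'s, the third step makes the $y$'s independent and uniform. Thus, for every input tuple $a$, the output distribution $P_a$ is within $\varepsilon=O(1/s)$ of the uniform distribution $u$ on tuples of seven distinct pairs.

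A pass is a random permutation, so it preserves $u$. It therefore sends any distribution $\nu$ to $u+\sum_a(\nu(a)-u(a))(P_a-u)$, which multiplies the distance from $u$ by at most $2\varepsilon$. Let $\pi$ consist of $13$ independent passes. Since $s\ge\sqrt n$, the final distance is at most $(2\varepsilon)^{13}\le n^{-6}$.
\end{proof}

\end{document}
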